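\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\Ulam}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\RP}{\partial_{\mathrm{RP}}}
\newcommand{\one}{{\mathord{\bullet}}}

\title[A short proof for the Hoffman rooted-tree graph]
{Absolute Masses and a Short Proof of the Boundary Classification
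for the Hoffman Rooted-Tree Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\setcounter{tocdepth}{1}

\begin{abstract}
Zhang has shown that the sampling classes of recursive paintboxes form the
Martin boundary of the Hoffman graph of rooted trees, and that the full and
minimal boundaries coincide. We give a short, self-contained proof of the whole
theorem. A paintbox is encoded by the absolute masses of its boxes, and a finite
tree by its normalized subtree sizes. One coupling shows that the law of a
sample is a Lipschitz function of these coordinates in the supremum norm,
whatever the amount of dust. The classification then follows from a diagonal
extraction and the Glivenko--Cantelli theorem. The proof uses no truncation of
small branches, no decomposition at the root, and no martingales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

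\subsection{The boundary problem}
The \(n\)th level of the Hoffman graph \cite{Hof03} is the set \(\T_n\) of
unlabelled non-plane rooted trees with \(n\) vertices. Each vertex of a tree
\(s\) contributes one edge of the graph, leading to the tree \(t\) obtained by
attaching a leaf there. This relation is denoted by \(s\nearrow t\). Parallel
edges are distinguished when paths are counted.

Put \(\T=\bigsqcup_n\T_n\), and let \(\one\) be the tree with one vertex. If
\(\kappa(s,t)\) is the number of paths from \(s\) to \(t\) and
\(u(t)=\kappa(\one,t)\), then a uniform path from \(\one\) to \(t\) visits \(s\)
with probability
\[
    K_s(t)=\frac{u(s)\kappa(s,t)}{u(t)}.
\]
The Martin boundary records the limits of these numbers as the size \(|t|\)
grows. A law on infinite paths from \(\one\) is \emph{central} if initial
segments with a common endpoint are equally likely. A boundary point is
\emph{minimal} if its coordinates are the marginals of an extreme point of the
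convex set \(\mathscr C\) of central measures.

When siblings are ordered by birth, the analogous boundary was found by Evans,
Gr\"ubel and Wakolbinger \cite[Theorem~6.1]{EGW12}; see also \cite{GM15}. The
unordered problem was solved by Zhang \cite{Zha26}, who also showed that
forgetting the order has no continuous extension to the compactifications
\cite[Example~2.11]{Zha26}. His answer iterates Kingman's paintbox
\cite{Kin78}. In a \emph{recursive paintbox}, the smallest label stays at the
root and the others fall independently into boxes or into dust. Labels in the
dust become leaves, and each box treats its labels by a recursive paintbox of
its own (Definition~\ref{def:paintbox}). Our purpose is to give a simpler proof
of Zhang's classification.

\subsection{Main results}
Denote the Martin compactification by \(\Omega_M\), its boundary by
\(\partial\Omega_M\), and the set of minimal points by
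\(\partial_{\min}\Omega_M\). Identify two recursive paintboxes when their
samples of each size have the same shape law. The resulting space \(\RP\) carries
the topology induced by these laws \(M_n^\xi\), \(n\ge1\). The first two
statements below are Theorem~A and Corollary~B of \cite{Zha26}.

\medskip
\noindent\textbf{Theorem A (Boundary classification).}
The space \(\RP\) is compact and metrizable, and the formula
\(K_s(\Psi(\xi))=M^\xi_{|s|}(s)\), \(s\in\T\), defines a homeomorphism
\[
    \Psi:\RP\longrightarrow\partial\Omega_M=\partial_{\min}\Omega_M.
\]
For each \(\xi\in\RP\), the laws \(M_n^\xi\) are the marginals of an extremal
central measure \(\mu^\xi\), and \(\Psi(\xi)\) is the limit in \(\Omega_M\) of a
sequence \(t_1\nearrow t_2\nearrow\cdots\) with \(t_N\in\T_N\).
See Theorem~\ref{thm:classification}.

\medskip
\noindent\textbf{Corollary B (Canonical decomposition).}
Each central measure \(\mu\) equals \(\int\mu^\xi\,\Theta(d\xi)\) for exactly one
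probability measure \(\Theta\) on \(\RP\), and \(\mathscr C\) is a Bauer simplex.
Under \(\mu\), the trees along the path converge almost surely. Their limit has
law \(\Theta\) and generates, up to null sets, the tail fields of both the shapes
and the path. See Corollary~\ref{cor:decomposition}.

\medskip
We deduce both statements from one inequality. The boxes of a paintbox are
indexed by finite words \(w\) of positive integers. The \emph{absolute mass}
\(x_w\) of a box is the product of the probabilities of the successive choices
leading to it. Index the vertices of a finite tree \(t\) by words as well, giving
siblings any distinct last letters. Let \(h_w(t)\) be the size of the subtree at
\(w\), or zero if \(w\) is not used.

\medskip
\noindent\textbf{Theorem C (Comparison inequality).}
If a paintbox has class \(\xi\) and absolute masses \((x_w)\), and \(t\) has
\(N\ge n\) vertices, then
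\[
    \dtv\bigl((K_s(t))_{s\in\T_n},M_n^\xi\bigr)
    \le\frac1N\binom n2
      +2\binom n3\sup_{|w|\le n}\left|\frac{h_w(t)}N-x_w\right|.
\]
See Theorem~\ref{thm:comparison}, which proves the same bound for labelled
samples.

\medskip
The further results of \cite{Zha26}, on root data and on recursive Ewens trees,
are not treated here.

\subsection{Proof strategy}
Realize the boxes as nested subsets of \([0,1)\) and the labels as independent
uniform points. The sampled tree depends only on which \emph{pairs} of points
share a box at each depth. Two paintboxes with masses \(x\) and \(y\) can be
realized so that all corresponding boxes overlap as much as their masses allow.
A given pair then shares a box of depth \(d\) in just one of the two paintboxes
with probability at most
\[
    \sum_{|w|=d}|x_w^2-y_w^2|\le2\sup_{|w|=d}|x_w-y_w|.
\]
This gives the second term in Theorem~C. The first term appears because the
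numbers \(h_w(t)/N\) are themselves the masses of a paintbox, whose sampling law
dominates a multiple of the kernel of \(t\).

Both halves of Theorem~A now amount to making the supremum in Theorem~C small.
For a given sequence of trees, we rank siblings by size and pass to a
subsequence. For a given paintbox, we take \(t\) to be a large sample from it and
apply the Glivenko--Cantelli theorem.

The outer plan, with compactness in one direction and growing samples in the
other, is the ergodic method of Vershik and Kerov \cite{VK81}, and it is also the
plan of \cite{Zha26}. The difference lies in the work needed to carry it out. We
compare with the revised version of \cite{Zha26}, which already shortens the
original argument and contains the simplest earlier proof that we know. It uses
relative masses and runs three inductions through the root branches: for
centrality (Proposition~3.4 there), for continuity after a truncation
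(Proposition~3.7), and for convergence of samples (Theorem~4.3). The third rests
on a root decomposition of uniform labellings, a second truncation, and a
hypergeometric limit (Lemmas~3.8--3.10). Extremality is then obtained from a
martingale criterion for tail triviality (Proposition~2.8). Here the coupling
above and a count of labels replace the three inductions and their supporting
lemmas, and extremality needs only bounded convergence. We also obtain an error
bound for growing samples that is the same for all paintboxes; see
\eqref{eq:rate}.

Several ingredients come from earlier work. Approximating the kernel of a finite
tree by a paintbox is the idea of \cite[Proposition~4.1]{Zha26}.
Lemma~\ref{lem:finite} is a variant of that result with a slightly larger error,
normalized so that the likelihood ratio is constant. Squared masses also
control the truncation errors in \cite{Zha26}. Normalized subtree sizes are the
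coordinates used for ordered trees in \cite{EGW12,GM15}, and our insertion rule
is that of digital search trees, as in \cite{EGW12}, with dust added. Nested
intervals are combined with the Glivenko--Cantelli theorem in
\cite[Theorem~1]{GM15}, and they encode exchangeable coalescents in \cite{FLS21}.
What we add is the Lipschitz bound of Proposition~\ref{prop:lipschitz} and the
reduction of the classification to it. Its role is like that of the counting
lemma for dense graph limits \cite{LS06}.

\subsection{Organization}
Section~\ref{sec:trees} sets up the kernels and the compactification.
Section~\ref{sec:paintboxes} defines paintboxes and proves the Lipschitz bound.
Section~\ref{sec:boundary} derives the three statements above. No result of
\cite{Zha26} is assumed.

\subsection{Statement on AI use}
The proofs and the text of this paper were produced by an AI model.

\subsection*{Conventions}
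Let \(\Ulam\) be the set of finite words over \(\N=\{1,2,\ldots\}\). It is a tree
rooted at the empty word \(\varnothing\), in which \(w\) has children \(wi\),
\(i\in\N\). The length of \(w\) is \(|w|\), and
\(\|x\|_n=\sup_{|w|\le n}|x_w|\) for a real array indexed by \(\Ulam\). Lebesgue
measure is denoted by \(\lambda\), and \(\dtv(P,Q)=\sup_E|P(E)-Q(E)|\).

\section{Finite trees, histories, and kernels}\label{sec:trees}

This section contains only the standard setup; compare \cite[Section~2]{Zha26}.

\subsection{Paths and histories}
A \emph{history} of size \(n\) is a rooted tree on \(\{0,\ldots,n-1\}\) in which
each non-root vertex is larger than its parent. Its \emph{shape} is its class in
\(\T_n\). A history of shape \(s\) is extended by choosing a parent for the next
label, so it has as many one-step extensions of shape \(t\) as there are edges
from \(s\) to \(t\). For each history, fix a matching between these extensions
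and these edges. The matchings identify histories with finite paths from
\(\one\). The shape becomes the endpoint, and restriction to the smallest labels
becomes passage to an initial segment.

For \(n\le|t|\), let \(Q_n^t\) be the law of the restriction to
\(\{0,\ldots,n-1\}\) of a uniform history of shape \(t\). Counting the
continuations of a path gives
\begin{equation}\label{eq:Q}
    Q_n^t(\sigma)=\frac{\kappa(s,t)}{u(t)}=\frac{K_s(t)}{u(s)}
    \qquad\text{for each history \(\sigma\) of shape \(s\in\T_n\)}.
\end{equation}
In particular, the shape under \(Q_n^t\) has law \((K_s(t))_{s\in\T_n}\).

Let \(X_N\) be the tree at level \(N\) of an infinite path. A central measure
\(\mu\) is determined by the laws of the \(X_N\), which we call its marginals.
Conditioning on \(X_N\) gives
\begin{equation}\label{eq:coherence}
    \mu(X_{|s|}=s)=\E_\mu\bigl[K_s(X_N)\bigr],\qquad N\ge|s|.
\end{equation}

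\subsection{The compactification}
The vector \((K_s(t))_{s\in\T}\) determines \(t\), which is the unique largest
tree in its support. We thus regard \(\T\) as a subset of the compact metrizable
space \([0,1]^\T\). By definition, \(\Omega_M\) is its closure and
\(\partial\Omega_M=\Omega_M\setminus\T\). The coordinate functions on
\(\Omega_M\) are again written \(K_s\).

\begin{lemma}[Boundary points as limits]\label{lem:boundary}
Let \(F_m\) be the closure of \(\{t\in\T:|t|\ge m\}\). Then
\(\partial\Omega_M=\bigcap_mF_m\). Hence \(\partial\Omega_M\) is compact and
consists of the limits of the convergent sequences \((t_j)\) with
\(|t_j|\to\infty\).
\end{lemma}

\begin{proof}
Only finitely many trees have size less than \(m\), so
\(\partial\Omega_M\subseteq F_m\). None of these trees lies in \(F_m\), because
the continuous function \(\sum_{s\in\T_m}K_s\) vanishes on them and equals one on
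\(F_m\).
\end{proof}

\section{Recursive paintboxes and their absolute masses}\label{sec:paintboxes}

We recall the sampling rule of \cite{Zha26}, express it through nested subsets of
\([0,1)\), and compare the samples from two paintboxes.

\subsection{Sampling by nested cells}

\begin{definition}[Recursive paintboxes and their samples]\label{def:paintbox}
A \emph{recursive paintbox} is a family \(\omega=(p_{w,i})_{w\in\Ulam,\,i\in\N}\)
of nonnegative numbers with \(\sum_ip_{w,i}\le1\) for each \(w\). To draw a
sample of size \(n\), send the labels \(0,\ldots,n-1\) to \(\varnothing\). The
least label arriving at a word \(w\) \emph{occupies} it. Every other label
arriving there independently moves to \(wi\) with probability \(p_{w,i}\), or,
with the remaining probability, becomes a \emph{dust leaf} attached to the
occupant of \(w\). The occupant of \(wi\) is also attached to the occupant of
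\(w\). The result is a random history, whose shape law we call \(M_n^\omega\).

The set \(\RP\) consists of the classes of paintboxes under equality of all the
laws \(M_n^\omega\). Its topology is the one induced by the injection
\[
    \Psi:\RP\longrightarrow[0,1]^\T,\qquad
    \Psi(\xi)=\bigl(M^\xi_{|s|}(s)\bigr)_{s\in\T}.
\]
\end{definition}

\begin{definition}[Mass functions and cells]\label{def:cells}
A \emph{mass function} is an array \(x=(x_w)_{w\in\Ulam}\) of nonnegative numbers
with
\[
    x_\varnothing=1,\qquad\sum_ix_{wi}\le x_w\quad(w\in\Ulam).
\]
A \emph{cell system} for \(x\) is a family of Borel sets \((A_w)_{w\in\Ulam}\)
such that \(A_\varnothing=[0,1)\), \(\lambda(A_w)=x_w\), and
\(A_{w1},A_{w2},\ldots\) are disjoint subsets of \(A_w\).
\end{definition}

A paintbox determines a mass function by \(x_{wi}=x_wp_{w,i}\). Every mass
function arises in this way: take \(p_{w,i}=x_{wi}/x_w\), with \(0/0=0\). Every
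mass function also has a cell system made of half-open intervals, possibly empty,
obtained by laying the \(A_{wi}\) side by side from the left end of \(A_w\).
Cells of equal depth are disjoint, so \(\sum_{|w|=d}x_w\le1\) for every \(d\).

Fix a cell system, and let \(U_0,U_1,\ldots\) be independent uniform points of
\([0,1)\). The \emph{route} of label \(k\) is \(\{w:U_k\in A_w\}\), a finite or
infinite path in \(\Ulam\) starting at \(\varnothing\). Insert the labels
\(0,1,2,\ldots\) in turn by the following rule.
\begin{quote}
Label \(k\) occupies the first vacant word on its route and, if \(k\ge1\), is
attached to the occupant of the preceding word. If its route has no vacant word,
\(k\) becomes a dust leaf attached to the occupant of the last word of the route.
\end{quote}
A dust leaf occupies no word. Let \(H_n\) be the history formed by the first
\(n\) labels. Each \(H_{n+1}\) extends \(H_n\), so \((H_n)_{n\ge1}\) is a random
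infinite path in the Hoffman graph.

\begin{lemma}[Routes and samples]\label{lem:routes}
Let \((A_w)\) be a cell system for \(x\).
\begin{enumerate}[label=(\roman*)]
\item The law \(P_n^x\) of \(H_n\) is that of the sample of size \(n\) from any
paintbox with mass function \(x\). In particular, it does not depend on the cell
system.
\item If \(k\) occupies \(w\), then \(k\) has depth \(|w|\), and its strict
descendants are the labels \(l>k\) with \(U_l\in A_w\).
\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely, no route meets a word of mass zero. Given that a route contains
\(w\), it continues to \(wi\) with probability \(x_{wi}/x_w=p_{w,i}\), and it ends
at \(w\) with the remaining probability. The routes therefore supply in advance
the independent choices of Definition~\ref{def:paintbox}, with the end of a route
standing for dust. Both procedures give each word to the least label arriving
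there, so they build the same history. This proves (i).

The strict ancestors of a label are the occupants of the words that it finds
occupied on its route. If \(k\) occupies \(w\), these words are the \(|w|\) strict
prefixes of \(w\). A later label finds \(w\) and all its prefixes occupied, so it
descends from \(k\) exactly when its route contains \(w\). This proves (ii).
\end{proof}

We write \(M_n^x\) for the shape law under \(P_n^x\), and \([x]\in\RP\) for the
class of the paintboxes with mass function \(x\).

\subsection{A Lipschitz bound}

\begin{proposition}[Lipschitz continuity of sampling]\label{prop:lipschitz}
For all mass functions \(x,y\) and all \(n\ge1\),
\[
    \dtv(P_n^x,P_n^y)\le2\binom n3\|x-y\|_n.
\]
\end{proposition}

\begin{proof}
For a cell system \(A\), put \(R_d(A)=\bigcup_{|w|=d}A_w\times A_w\). Let
\(1\le k<l\), and let \(d\) be the depth of label \(k\), so that \(1\le d\le k\).
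Then
\[
    k\text{ is an ancestor of }l
    \quad\Longleftrightarrow\quad(U_k,U_l)\in R_d(A).
\]
If \(k\) occupies a word, this is Lemma~\ref{lem:routes}(ii). If \(k\) is a dust
leaf, its route ends at depth \(d-1\), and both sides are false. Label \(0\) is an
ancestor of every label. We can therefore find the ancestors, and hence the
depths, of \(1,2,\ldots,n-1\) in turn from the \(\binom n3\) indicators
\begin{equation}\label{eq:indicators}
    \mathbf 1\{(U_k,U_l)\in R_d(A)\},\qquad1\le d\le k<l\le n-1.
\end{equation}
Thus \(H_n\) is a function of these indicators, and the function does not depend
on \(A\).

Put \(z_w=\min(x_w,y_w)\). We construct cell systems \(A\) for \(x\) and \(B\) for
\(y\) with \(\lambda(A_w\cap B_w)=z_w\) for all \(w\), starting from
\(A_\varnothing=B_\varnothing=[0,1)\). Suppose that \(A_w\) and \(B_w\) have been
chosen. Since \(\sum_iz_{wi}\le z_w\) and \(\lambda\) has no atoms, there are
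disjoint Borel sets \(Z_i\subseteq A_w\cap B_w\) of measures \(z_{wi}\). The rest
of \(A_w\) has measure \(x_w-\sum_iz_{wi}\ge\sum_i(x_{wi}-z_{wi})\), so the \(Z_i\)
can be enlarged to disjoint sets \(A_{wi}\subseteq A_w\) of measures \(x_{wi}\).
In the same way, enlarge the \(Z_i\) to disjoint sets \(B_{wi}\subseteq B_w\) of
measures \(y_{wi}\). Then \(A_{wi}\cap B_{wi}\) contains \(Z_i\), so it has the
largest possible measure \(z_{wi}\).

The symmetric difference of \(A_w\times A_w\) and \(B_w\times B_w\) has area
\(x_w^2+y_w^2-2z_w^2=|x_w^2-y_w^2|\). For \(d\le n\), the area of
\(R_d(A)\mathbin\triangle R_d(B)\) is therefore at most
\[
    \sum_{|w|=d}|x_w-y_w|\,(x_w+y_w)\le2\|x-y\|_n.
\]
Sample from \(A\) and \(B\) with the same points \(U_k\). Each indicator in
\eqref{eq:indicators} differs between the two systems with probability at most
\(2\|x-y\|_n\), and the two histories are equal if none differs.
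\end{proof}

\begin{remark}[Small boxes and dust]
Let \(x\) have \(m\) boxes of mass \(1/m\) at the root and no deeper boxes of
positive mass, and let \(y_w=0\) for all \(w\ne\varnothing\). The dust masses at
the root are \(0\) and \(1\), and \(\sum_i|x_i-y_i|=1\), but \(\|x-y\|_n=1/m\).
The supremum norm thus already places a cloud of small boxes close to dust. This
is why no truncation will be needed.
\end{remark}

\section{The Martin boundary and the central measures}\label{sec:boundary}

We prove Theorem~C first, and then apply it twice to obtain Theorem~A.

\subsection{Finite trees and their mass functions}
An \emph{addressed tree} is a finite nonempty set \(t\subseteq\Ulam\) that
contains all prefixes of its elements. Siblings need not have consecutive last
letters, and we use the symbol \(t\) for the shape as well. Let \(h_w(t)\) count
the elements of \(t\) with prefix \(w\), including \(w\) itself. Then
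\(x^t_w=h_w(t)/|t|\) defines a mass function \(x^t\).

\begin{lemma}[The paintbox of a finite tree]\label{lem:finite}
If an addressed tree \(t\) has \(N\ge n\) vertices, then
\(\dtv(Q_n^t,P_n^{x^t})\le\binom n2/N\).
\end{lemma}

\begin{proof}
Call an enumeration \(v_0,\ldots,v_{N-1}\) of \(t\) a \emph{listing} if parents
precede their children. Giving \(v_k\) the label \(k\) turns a listing into a
history, and each history of shape \(t\) comes from \(|\Aut(t)|\) listings. So
\(Q_n^t\) is the law of the history formed by the first \(n\) terms of a uniform
listing.

Generate a listing from \(v_0=\varnothing\) as follows. Once \(k\) vertices are
listed, the subtrees at the unlisted children of listed vertices partition the
other \(N-k\) vertices. Take such a child \(v\) as \(v_k\) with probability
\(h_v(t)/(N-k)\). Every listing has the same probability
\(\prod_{v\in t}h_v(t)/N!\), so the result is uniform. (This is the classical hook
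formula for trees.) Hence an initial segment \(v_0,\ldots,v_{n-1}\) of a listing
has probability \(\prod_{k<n}h_{v_k}(t)/(N-k)\).

In a cell system for \(x^t\), the labels \(0,\ldots,n-1\) occupy these same words
exactly when \(U_k\in A_{v_k}\) for all \(k<n\). This has probability
\(\prod_{k<n}h_{v_k}(t)/N\), which is \(c=\prod_{k<n}(1-k/N)\) times the previous
one. Summing over the initial segments that form a given history yields
\(P_n^{x^t}\ge c\,Q_n^t\). The distance is thus at most \(1-c\le\sum_{k<n}k/N\).
\end{proof}

\begin{theorem}[Comparison inequality]\label{thm:comparison}
For every mass function \(x\) and every addressed tree \(t\) with \(|t|\ge n\),
\begin{equation}\label{eq:comparison}
    \dtv\bigl((K_s(t))_{s\in\T_n},M_n^x\bigr)\le\dtv(Q_n^t,P_n^x)
    \le\frac1{|t|}\binom n2+2\binom n3\|x^t-x\|_n.
\end{equation}
\end{theorem}

\begin{proof}
Passing from histories to shapes cannot increase the distance. The second
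inequality is the sum of the bounds in Lemma~\ref{lem:finite} and
Proposition~\ref{prop:lipschitz}.
\end{proof}

\begin{corollary}[Subsequential limits]\label{cor:subsequence}
Every sequence of trees \((t_j)\) with \(|t_j|\to\infty\) has a subsequence that
converges to \(\Psi([x])\) for some mass function \(x\).
\end{corollary}

\begin{proof}
Address \(t_j\) by numbering the children of each vertex \(1,2,\ldots\) in
nonincreasing order of subtree size. Then \(h_{wi}(t_j)\le h_w(t_j)/i\), and so
\[
    x^{t_j}_w\le\frac1{i_1\times\cdots\times i_d}
    \qquad\text{if \(w\) has the letters }i_1,\ldots,i_d.
\]
Pass to a diagonal subsequence along which every coordinate \(x_w^{t_j}\) has a
limit \(x_w\). By Fatou's lemma \(x\) is a mass function, and it obeys the same
bound. For each \(n\) and \(\varepsilon>0\), this bound exceeds \(\varepsilon\) for
only finitely many words of length at most \(n\). Hence \(\|x^{t_j}-x\|_n\to0\)
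for every \(n\), and \eqref{eq:comparison} applies.
\end{proof}

\subsection{Growing samples and extremality}
Define
\[
    D_N=\sup_I\left|\frac{\#\{0\le k<N:U_k\in I\}}N-\lambda(I)\right|,
\]
where \(I\) runs over the subintervals of \([0,1)\). The Glivenko--Cantelli
theorem \cite[Theorem~20.6]{Bil95} states that the empirical distribution
functions of an i.i.d.\ sequence almost surely converge uniformly to the common
distribution function. Thus \(D_N\to0\) almost surely.

\begin{proposition}[Convergence of growing samples]\label{prop:samples}
Let \(x\) be a mass function, and let \(\mu^x\) be the law of the path
\((H_N)_{N\ge1}\). Then \(X_N\to\Psi([x])\) almost surely under \(\mu^x\).
Moreover, \(\mu^x\) is an extremal central measure with marginals \(M_n^x\).
\end{proposition}

\begin{proof}
Use a cell system made of intervals, and fix \(N\). Take the words occupied by
the labels \(0,\ldots,N-1\), and give each dust leaf of \(H_N\) its own unused
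child of the word occupied by its parent. These words form an addressed tree
\(T_N\) of shape \(X_N\). We claim that
\begin{equation}\label{eq:count}
    |h_w(T_N)-c_w|\le|w|,\qquad\text{where }c_w=\#\{0\le k<N:U_k\in A_w\}.
\end{equation}
A label counted by \(c_w\) that is inserted while \(w\) is vacant occupies either
\(w\) or one of its \(|w|\) strict prefixes. If \(w\) is occupied in \(H_N\), say
by \(k\), then Lemma~\ref{lem:routes}(ii) shows that \(h_w(T_N)\) counts the
labels \(k\le l<N\) with \(U_l\in A_w\). So \(0\le c_w-h_w(T_N)\le|w|\). If \(w\) is
not occupied in \(H_N\), then \(c_w\le|w|\) and \(h_w(T_N)\le1\le|w|\). This
proves \eqref{eq:count}.

Since \(|c_w/N-x_w|\le D_N\), we have \(\|x^{T_N}-x\|_n\le D_N+n/N\). For
\(N\ge n\), Theorem~\ref{thm:comparison} now gives
\begin{equation}\label{eq:rate}
    \dtv\bigl(Q_n^{X_N},P_n^x\bigr)
    \le\frac1N\binom n2+2\binom n3\Bigl(D_N+\frac nN\Bigr).
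\end{equation}
On the event \(\{D_N\to0\}\), it follows that \(Q_n^{X_N}\to P_n^x\) for every
\(n\), and hence that \(X_N\to\Psi([x])\).

By \eqref{eq:Q}, each law \(Q_n^t\) gives equal weight to histories of equal
shape. The limit \(P_n^x\) inherits this property, so \(\mu^x\) is central. Its
marginals are the \(M_n^x\) by definition.

Finally, suppose that \(\mu^x=b\nu+(1-b)\nu'\), where \(0<b<1\) and \(\nu,\nu'\)
are central. Every \(\mu^x\)-null set is \(\nu\)-null, so
\(K_s(X_N)\to M^x_{|s|}(s)\) almost surely under \(\nu\) as well. By
\eqref{eq:coherence} and bounded convergence,
\[
    \nu(X_{|s|}=s)=\lim_{N\to\infty}\E_\nu\bigl[K_s(X_N)\bigr]=M^x_{|s|}(s),
    \qquad s\in\T.
\]
Thus \(\nu=\mu^x\), and \(\mu^x\) is extremal.
\end{proof}

Since a central measure is determined by its marginals, \(\mu^x\) depends only on
\(\xi=[x]\). We denote it by \(\mu^\xi\).

\subsection{The classification}

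\begin{theorem}[Full and minimal boundary]\label{thm:classification}
The map \(\Psi\) is a homeomorphism from \(\RP\) onto \(\partial\Omega_M\), both
spaces are compact and metrizable, and
\(\partial\Omega_M=\partial_{\min}\Omega_M\). For each \(\xi\in\RP\), the central
measure \(\mu^\xi\) is extremal, its marginals satisfy
\(M^\xi_{|s|}(s)=K_s(\Psi(\xi))\), and some sequence
\(t_1\nearrow t_2\nearrow\cdots\) with \(t_N\in\T_N\) converges to \(\Psi(\xi)\).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:samples}, the shapes along \(\mu^\xi\)-almost every path
form a sequence \(t_1\nearrow t_2\nearrow\cdots\) converging to \(\Psi(\xi)\).
Lemma~\ref{lem:boundary} then gives \(\Psi(\RP)\subseteq\partial\Omega_M\). The
same lemma and Corollary~\ref{cor:subsequence} give the reverse inclusion. The
map \(\Psi\) is injective and induces the topology of \(\RP\), so it is a
homeomorphism onto the compact metrizable space \(\partial\Omega_M\). The
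coordinates of \(\Psi(\xi)\) are the marginals of \(\mu^\xi\), which is extremal
by Proposition~\ref{prop:samples}. Hence every boundary point is minimal.
\end{proof}

This completes the proof of Theorem~A.

\subsection{Decomposition of central measures}
Corollary~B follows by a standard argument (compare \cite{Dyn78} and
\cite[Section~4.4]{Zha26}), which we include to show that it needs no further
tools. Identify \(\RP\) with \(\partial\Omega_M\). On path space, let
\(\Xi=\lim_NX_N\) where the limit exists, and let \(\Xi\) be a fixed boundary
point elsewhere. This Borel map is measurable for the shape tail
\(\bigcap_N\sigma(X_m:m\ge N)\). The shape tail is contained in the path tail,
which is the intersection over \(N\) of the \(\sigma\)-fields generated by the
edges beyond level \(N\).

\begin{corollary}[Mixing measures and tails]\label{cor:decomposition}
The map \(\Theta\mapsto\int\mu^\xi\,\Theta(d\xi)\) is an affine homeomorphism from
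the probability measures on \(\RP\) onto \(\mathscr C\), for the weak topologies.
Hence \(\mathscr C\) is a Bauer simplex. Under \(\mu=\int\mu^\xi\,\Theta(d\xi)\),
we have \(X_N\to\Xi\) almost surely, \(\Xi\) has law \(\Theta\), and both tails
agree with \(\sigma(\Xi)\) up to null sets.
\end{corollary}

\begin{proof}
Under \(\mu^\xi\), an initial segment ending at \(s\) has probability
\(K_s(\xi)/u(s)\), which is continuous in \(\xi\). The mixtures are therefore well
defined and central, and they depend continuously on \(\Theta\). Since
\(\mu^\xi(X_N\to\xi)=1\) for every \(\xi\), under a mixture we have \(X_N\to\Xi\)
almost surely and \(\Xi\) has law \(\Theta\). In particular, the map is injective.

Given \(\mu\in\mathscr C\), let \(\Theta\) be a subsequential weak limit of the
laws of \(X_N\) on the compact space \(\Omega_M\). It gives full mass to each
closed set \(F_m\) of Lemma~\ref{lem:boundary}, hence to the boundary. By
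\eqref{eq:coherence}, \(\mu(X_{|s|}=s)=\int K_s\,d\Theta\) for all \(s\), so
\(\mu=\int\mu^\xi\,\Theta(d\xi)\). The map is thus a continuous bijection from a
compact space to a Hausdorff space, and so a homeomorphism.

Let \(E\) belong to the path tail. Exchanging two initial segments with the same
endpoint preserves \(E\) and every central measure. If \(0<\mu^\xi(E)<1\), then
conditioning on \(E\) and on its complement would split \(\mu^\xi\) into distinct
central measures. Therefore \(\mu^\xi(E)\in\{0,1\}\). It follows that \(E\) differs
from \(\{\mu^\Xi(E)=1\}\in\sigma(\Xi)\) by a set that is null for every
\(\mu^\xi\), and hence for \(\mu\).
\end{proof}

\end{document}
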